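\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
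\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dl}{d\log}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tT}{\widetilde{\Theta}}

\title{Multi-particle $q$-Painlev\'e equations on cluster Poisson varieties via Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hilbert scheme of $n$ points on the interior of a very general log Calabi--Yau surface with maximal boundary agrees in codimension one with a fiber of the cluster Poisson variety of an explicit seed. Every cluster transformation of the surface lifts to this seed. For each of Sakai's ten multiplicative types and every $n$, we obtain a $2n$-dimensional cluster system that carries the whole group of Cremona isometries, has one new coupling parameter, and has at most quadratic degree growth. We also prove that $SL_2(\ZZ)$ acts by mutations on the Ruijsenaars--Schneider phase space for any number of particles. The clusters that we use are the sets of $n$ lattice points cut out by the ellipses of a fixed shape.
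\end{abstract}

\section{Introduction}

In Sakai's theory \cite{Sakai}, discrete Painlev\'e equations arise from groups of Cremona isometries acting on families of rational surfaces. Ten of these families are multiplicative, and they carry the $q$-Painlev\'e equations. Bershtein, Gavrylenko, and Marshakov \cite{BGM} realized the ten groups by quiver mutations. Mizuno \cite{Miz} explained this realization by the toric models of Gross, Hacking, and Keel \cite{GHK,GHK2}: a surface is encoded by a seed in a lattice of rank $2$, and its interior is essentially a fiber of a cluster Poisson variety. For a recent sharpening, see \cite{Rev}.

This explanation is confined to dimension two. The most direct analogues of Sakai's surfaces in higher dimensions are their Hilbert schemes of points and the deformations of these. Painlev\'e dynamics on such spaces has been constructed by noncommutative geometry \cite{OR,Rains}, and Kawakami \cite{Kaw} found a matrix $q$-Painlev\'e VI system by isomonodromy. To our knowledge, no cluster description of these spaces and their symmetries was available for general $n$. A basic obstacle is already present when the surface is a torus. The deformed Hilbert scheme is then the Ruijsenaars--Schneider phase space, and one has to write its $SL_2(\ZZ)$ symmetry as a sequence of mutations. For two particles this is done by the flips of a punctured torus; see \cite{DKSS}.

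Here we give such a description for all $n\geq2$ and all seeds in rank $2$ at once. A set $S$ of $n$ monomials on a two-dimensional torus defines a divisor in the Hilbert scheme, namely the locus of subschemes on which these monomials are linearly dependent. Fix a generic positive definite quadratic form. Up to translation, its ellipses cut out exactly $2n-1$ sets of $n$ lattice points, and we show that the corresponding divisors form a cluster. When the form moves, the cluster changes by Pl\"ucker relations. Since the space of forms is connected, all coordinate systems on the torus give the same cluster structure.

We now state the results. Let $\bs$ be a seed of primitive vectors in a lattice of rank $2$, and let $U$ be the interior of a very general surface with toric model $\bs$.

\begin{theorem}[See Theorem \ref{thm:chart}]
The Hilbert scheme $U^{[n]}$ agrees in codimension one with a fiber of the cluster Poisson variety of an explicit seed $\bs^{[n]}$ with $|\bs|+2n-1$ vectors. This fiber lies over $t=1$, where $t$ is a distinguished Casimir function.
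\end{theorem}

\begin{theorem}[See Theorem \ref{thm:lift} and Corollary \ref{cor:qP}]
If $\bs$ is full dimensional, its cluster modular group embeds in that of $\bs^{[n]}$, extending the natural action on Hilbert schemes to all values of $t$. In particular, each of the ten groups of Cremona isometries acts by mutations on a family of $2n$-dimensional symplectic varieties. The iterates of each element have at most quadratic degree growth, for all values of the parameters.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:RS}]
If $t$ is not a root of unity, the $n$-particle Ruijsenaars--Schneider phase space with coupling $t$ agrees in codimension one with a fiber for the seed $\emptyset^{[n]}$. The mapping class group $SL_2(\ZZ)$ acts on it by cluster transformations.
\end{theorem}

The two benefits of the cluster description emphasized in \cite{Miz} thus become available in every even dimension.
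\begin{itemize}
\item The multi-particle systems are subtraction-free, so they make sense over any semifield. Their tau functions are cluster variables and have the Laurent property.
\item Relations among mutations survive quantization \cite{FG2,KN}. We therefore obtain quantum multi-particle $q$-Painlev\'e systems with affine Weyl group symmetry.
\end{itemize}

\begin{remark}
Several ingredients have precedents. The determinants that we use are Haiman's \cite{Hai}. Those supported on two rows are the cluster variables of $Q$-systems and Coxeter--Toda systems \cite{DK,GSV}. Mutation sequences like the one in Section \ref{sec:mutation} realize Baxter operators in the work of Schrader and Shapiro \cite{SS1}, who also found cluster structures on Coulomb branches of quivers without loops \cite{SS2}. The quiver of $\emptyset^{[n]}$ occurs in physics as a BPS quiver of the $\mathcal N=2^*$ theory \cite{BPS}. Our moves between ellipses are a periodic version of the flips of hypersimplicial subdivisions and regular plabic graphs \cite{OS,GPW}.

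We do not compare our systems with the dimer systems and their reductions \cite{GK,BGMS}, or with the equations of \cite{Kaw,Rains}. Nor do we prove that their autonomous limits are Liouville integrable.
\end{remark}

Section \ref{sec:prelim} explains how to recognize seeds, mutations, and relations among mutations from the divisors of a symplectic variety. In Sections \ref{sec:det} and \ref{sec:seed} we construct the seed $\bs^{[n]}$. Sections \ref{sec:ellipse} and \ref{sec:mutation} lift the two kinds of generators of the cluster modular groupoid, and Section \ref{sec:action} assembles them into a group action. Section \ref{sec:RS} treats the fibers with $t\neq1$. Appendix \ref{sec:data} lists the seeds of the ten types. Table \ref{tab} summarizes the correspondence.

\begin{table}[t]
\centering
\begin{tabular}{l|l}
cluster theory of $\bs^{[n]}$ & geometry of the surface\\ \hline
vertex coming from $\bs$ & exceptional curve of the toric model\\
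one of the other $2n-1$ vertices & set of $n$ lattice points cut out by an ellipse\\
mutation at such a vertex & four lattice points on an ellipse\\
a sequence of $2n-1$ mutations & elementary change of the toric model\\
fiber over $t=1$ & Hilbert scheme of $n$ points\\
Casimir function $t$ & Ruijsenaars--Schneider coupling
\end{tabular}
\caption{How the surface is seen in the seed $\bs^{[n]}$.}
\label{tab}
\end{table}

\section{Preliminaries on cluster varieties}\label{sec:prelim}

We work over $\CC$, follow the conventions of \cite{FG,GHK,Miz}, and write $[b]_+=\max(b,0)$. Prime divisors on birational varieties are identified when they define the same valuation.

\paragraph*{Seeds and mutations}
Let $\Lambda$ be a lattice of finite rank with a unimodular skew-symmetric form. The torus $\TT=\Spec\CC[\Lambda]$ is symplectic, with $\{z^m,z^{m'}\}=\{m,m'\}z^{m+m'}$. We normalize signs so that $\dl u\wedge\dl v$ corresponds to $\{u,v\}=uv$. A \emph{monomial} is a function $cz^m$ with $c\in\CC^\times$.

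A \emph{seed} is a finite family $\bs=(e_i)$ of primitive vectors in $\Lambda$. Given coefficients $c_i\in\CC^\times$, put $X_i=c_iz^{e_i}$. The mutation at $k$ is the torus whose monomials are the multiples of
\[
z'^{m}=z^m(1+X_k)^{-\{m,e_k\}},
\]
together with the data $e_k'=-e_k$, $X_k'=X_k^{-1}$, and
\begin{equation}\label{eq:mut}
e_i'=e_i+[\{e_i,e_k\}]_+e_k,\qquad
X_i'=X_iX_k^{[\{e_i,e_k\}]_+}(1+X_k)^{-\{e_i,e_k\}}\qquad(i\neq k).
\end{equation}
Let $\cX_{\bs,c}$ be the scheme glued from all iterated mutations of $\TT$.

Suppose that $\bs$ is \emph{full dimensional}, that is, spans $\Lambda\otimes\QQ$. Letting the coefficients vary gives the cluster Poisson variety $\cX_{\bi}$ of the free cover $\bi$ of $\bs$ \cite{Miz}, on which the $X_i$ are independent variables. Each relation $\sum a_ie_i=0$ gives a Casimir function $\prod X_i^{a_i}$, and $\cX_{\bs,c}$ is a fiber of the Casimir map. An element of the cluster modular group $\Gamma_{\bi}$ is represented by a sequence of mutations followed by an isomorphism with the initial seed that multiplies the form by a sign $\varepsilon$. After relabeling, it acts by $X_i\mapsto(X_i')^\varepsilon$, and it is determined by this action.

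\paragraph*{Cluster charts}
Let $(V,\omega)$ be a smooth irreducible symplectic variety.

\begin{definition}
Consider a symplectic birational map $\TT\dashrightarrow V$ that is an open immersion outside a subset of codimension two in $\TT$. The finitely many prime divisors of $V$ that are not divisors of $\TT$ are called \emph{exceptional}. For each exceptional divisor $E_i$, define $e_i\in\Lambda$ by $\ord_{E_i}z^m=\{m,e_i\}$. We call $\TT$ a \emph{cluster chart} if all the $e_i$ are primitive.
\end{definition}

A rational function is a monomial if and only if its divisor is exceptional. Hence a chart is determined by its exceptional divisors, up to a monomial change of coordinates.

\begin{lemma}\label{lem:recog}
For each exceptional divisor $E_i$ of a cluster chart, there is a unique monomial $X_i=c_iz^{e_i}$ with $X_i|_{E_i}=-1$. The divisor $E_i$ is the divisor $1+X_i=0$ of the torus mutated at $i$. A monomial that restricts to a nonzero constant on $E_i$ is a constant times a power of $X_i$.
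\end{lemma}
\begin{proof}
Choose a symplectic basis of monomials $u,X,z_3,z_4,\dots$ in which $X$ has exponent $e_i$. Then $\omega=\dl u\wedge\dl X+\omega'$, where $\omega'$ involves only the $z_l$. Along $E_i$, the function $u$ has order one and the others have order zero. The residue $\dl X|_{E_i}$ of $\omega$ vanishes, so we can rescale $X$ to make $X|_{E_i}=-1$. Then $v=(1+X)/u$ is regular along $E_i$, and
\[
\omega=X^{-1}du\wedge dv+\omega'.
\]
As $\omega$ is nondegenerate, $u,v,z_3,\dots$ are local coordinates at a general point of $E_i$. They also generate the function field, so $E_i$ is the divisor $u=0$ of the affine space with these coordinates. The mutated torus has the basis $v^{-1},X,z_3,\dots$, and its divisor $1+X=0$ is the same divisor. The last assertion holds because the $z_l$ are algebraically independent on $E_i$.
\end{proof}

A cluster chart therefore has a seed and coefficients. We call it \emph{general} if $\prod X_i^{a_i}\neq1$ for every primitive integer vector $(a_i)$. The next lemma is a form of the elementary transformations of \cite{GHK}.

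\begin{lemma}\label{lem:mut}
The mutation at $k$ of a general cluster chart is a general cluster chart. Its exceptional divisors are the $E_i$ with $i\neq k$ and the closure $E_k'$ of $\{1+X_k=0\}\subset\TT$. Its vectors and monomials are given by \eqref{eq:mut}. Moreover,
\begin{equation}\label{eq:div}
\dv(1+X_k)=E_k+E_k'-\sum_i[\{e_i,e_k\}]_+E_i .
\end{equation}
\end{lemma}
\begin{proof}
The two tori are isomorphic away from $1+X_k=0$, so Lemma \ref{lem:recog} gives the list of exceptional divisors. If $1+X_k$ vanished on $E_i$ with $i\neq k$, the same lemma would give $X_k=X_i^{\pm1}$, which is excluded. Since $\ord_{E_i}X_k=-\{e_i,e_k\}$, we obtain \eqref{eq:div}.

Formula \eqref{eq:div} shows that the new vectors are the $e_i'$. They are primitive, since each is the image of $\pm e_i$ under an automorphism of $\Lambda$. The factor $X_i'/X_i$ equals $1$ on $E_i$ for $i\neq k$, so the new monomials are the $X_i'$. Finally, the isomorphism $cz^m\mapsto cz'^m$ sends $X_k^{-1}$ and $X_iX_k^{[\{e_i,e_k\}]_+}$ to $X_k'$ and $X_i'$. Hence the new chart is general.
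\end{proof}

Suppose that $V$ has a general cluster chart with data $(\bs,c)$. Then every torus of $\cX_{\bs,c}$ embeds in $V$ outside codimension two, and every prime divisor of $V$ meets one of these tori. In this situation we say that $V$ \emph{agrees with $\cX_{\bs,c}$ in codimension one}.

We will detect mutations by the following criterion.

\begin{lemma}\label{lem:crit}
In a general cluster chart, let $R\neq-1$ be a monomial such that $1+R$ vanishes on $E_k$. Suppose that every zero of $1+R$ is exceptional, except possibly for one prime divisor $E'$. Then $R=X_k^{\pm1}$ and $E'=E_k'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:recog}, $R=-(-X_k)^m$ with $m\neq0$. The zero set of $1+R$ in $\TT$ has $|m|$ components, one of which is $E_k'$.
\end{proof}

\paragraph*{Periods}
Consider a sequence of mutations followed by a relabeling, and mark the resulting data with primes. The sequence is a \emph{period} if $X_i'=X_i$ for all $i$ when the $X_i$ are regarded as independent variables. Let $F_i$ be the $F$-polynomials of the resulting cluster variables with principal coefficients. We write $\doteq$ for equality up to a Laurent monomial in the initial $X_j$. We use three known facts.
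\begin{itemize}
\item[(F1)] We have $X_k'\doteq\prod_jF_j^{\{e_k',e_j'\}}$. One more mutation at $k$ replaces $F_k$ by $F_k^{\mathrm{new}}$, where $F_kF_k^{\mathrm{new}}\doteq(1+X_k')\prod_jF_j^{[\{e_j',e_k'\}]_+}$ \cite[Propositions 3.13 and 5.1]{FZ4}.
\item[(F2)] The $F$-polynomial of a non-initial cluster variable has constant term $1$ and a nonzero linear term. Indeed, by \cite{DWZ} its coefficients are the Euler characteristics of the Grassmannians of subrepresentations of a nonzero nilpotent quiver representation, and the socle gives a linear term.
\item[(F3)] The sequence is a period if and only if it returns every cluster variable to itself \cite{Nak}.
\end{itemize}

\begin{lemma}\label{lem:period}
Apply such a sequence to a general cluster chart $\TT$.
\begin{enumerate}
\item The divisor of $F_i(X)$ on $\TT$ is $E_i'\cap\TT$.
\item The Newton polytope of $F_i(c_1z^{e_1},c_2z^{e_2},\dots)$ is the same for all choices of $c_j\in\CC^\times$.
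\item The sequence is a period if and only if $E_i'=E_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows by induction from (F1) and \eqref{eq:div}.

For (2), take an injective homomorphism $\Lambda\to\RR$, and let $\nu$ be the corresponding monomial valuation. Then $\nu(X_k)\neq0$, so $\nu(1+X_k)=\min(0,\nu(X_k))$. It follows that $\nu(z'^m)$ equals $\nu(z^m)$ or $\nu(z^{m-\{m,e_k\}e_k})$, according to the sign of $\nu(X_k)$. Thus $m\mapsto\nu(z'^m)$ is again injective and independent of the coefficients. By induction and (F1), $\nu(F_i)$ is independent of the coefficients. These numbers determine the Newton polytope.

For (3), suppose first that the sequence is a period. Then $F_i=1$ by (F3), so the two charts have the same exceptional divisors by (1). Since $X_i'=X_i$, Lemma \ref{lem:recog} gives $E_i'=E_i$.

Conversely, suppose that $E_i'=E_i$ for all $i$. By (1) and (2), the Newton polytope of each $F_i$ is a point. This holds in particular for algebraically independent coefficients, for which no terms cancel. Since all $e_j$ are nonzero, (F2) shows that every resulting cluster variable is initial. By (F3), the sequence becomes a period after a further relabeling. That relabeling is trivial by the first part.
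\end{proof}

\section{Hilbert schemes as cluster Poisson varieties}

Fix $n\geq2$. Let $\bar N=\ZZ^2$ with the form $\wedge$, and let $T=\Spec\CC[x^{\pm1},y^{\pm1}]$. We identify $(a,b)\in\bar N$ with $x^ay^b$. Let $\bs=(w_i)_{i\in I}$ be a seed in $\bar N$, possibly empty, and take coefficients $c_i$ that are algebraically independent over $\QQ$. This is what we mean by very general.

Choose a smooth toric compactification of $T$ with a boundary divisor for each $w_i$. Blow up the point $1+c_iz^{w_i}=0$ on that divisor, and remove the proper transform of the boundary. The resulting surface $U$ has the symplectic form $\dl x\wedge\dl y$. The torus $T$ is a general cluster chart of $U$, and its exceptional divisors are the exceptional curves $E_i$. Every log Calabi--Yau surface with maximal boundary has a toric model after blowing up nodes of the boundary \cite{GHK2}.

The Hilbert scheme $U^{[n]}$ is smooth and irreducible, and the nonreduced subschemes form an irreducible divisor \cite{Fog}. The form $\sum_a\dl x_a\wedge\dl y_a$ extends to a symplectic form $\omega$ on $U^{[n]}$ \cite{Bea}. The prime divisors outside $T^{[n]}$ are the loci $\sE_i$ of subschemes meeting $E_i$. Removing finitely many points from a surface changes its Hilbert scheme only in codimension two. So the constructions below also apply to every mutation of $T$.

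\subsection{Determinantal divisors}\label{sec:det}

Rational functions $f_1,\dots,f_n$ on $U$ define a rational section $f_1\wedge\dots\wedge f_n$ of the determinant of the tautological bundle on $U^{[n]}$. At a reduced subscheme $\{p_1,\dots,p_n\}$, it is represented by $\det(f_b(p_a))$. For an ordered set $S\subset\bar N$ with $n$ elements, let $\Delta_S$ be the section defined by the monomials in $S$. Let $\Theta_S$ be its zero divisor in $T^{[n]}$, or the closure of this divisor in $U^{[n]}$. Put $\Nm(f)=\prod_af(p_a)$, so that $\Delta_{S+m}=\Nm(z^m)\Delta_S$.

\begin{lemma}\label{lem:prime}
Suppose that $S$ is not collinear, or consists of consecutive lattice points on a line.
\begin{enumerate}
\item $\Theta_S$ is a prime divisor, and it determines $S$ up to translation.
\item The order of $\Delta_S$ along $\sE_i$ is $\min_{m\in S}m\wedge w_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
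A general tangent vector and $n-2$ general points impose independent conditions on the span of $S$. So $\Theta_S$ does not contain the divisor of nonreduced subschemes. It suffices to show that the Laurent polynomial $\Delta_S$ on $T^n$ is squarefree, and that the symmetric group permutes its factors transitively. In the collinear case it is a Vandermonde determinant, and this is clear.

Otherwise a general Laurent polynomial $f$ supported on $S$ is irreducible, by Bertini's theorem. Comparing Newton polygons shows that every element of the span that is divisible by $f$ is proportional to $f$. Thus $n-1$ general points of the curve $f=0$ determine $f$ up to a scalar. It follows that $\Delta_S(\,\cdot\,,p_2,\dots,p_n)$ is irreducible for general $p_2,\dots,p_n$.

Hence each $p_a$ occurs in exactly one irreducible factor of $\Delta_S$, and this factor is simple. The resulting partition of $\{1,\dots,n\}$ is invariant under all permutations. It is not the partition into singletons, because $\Delta_S$ vanishes on the diagonal $p_1=p_2$. So $\Delta_S$ is irreducible.

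If $\Theta_S=\Theta_{S'}$, then $\Delta_S/\Delta_{S'}$ is a symmetric unit on $T^n$. It is therefore a multiple of some $\Nm(z^m)$, and $S=S'+m$.

For (2), let $p_1$ approach $E_i$. The first row of the matrix has the stated order. Its leading coefficient is a nonzero vector, and the rows at $n-1$ general points complete it to a basis.
\end{proof}

\subsection{The seed of the Hilbert scheme}\label{sec:seed}

For $0\leq k\leq n$ and $j\in\ZZ$, multiply the last $k$ entries of $(1,x,\dots,x^{n-1})$ by $x^jy$ to obtain
\[
S_k^j=(1,\dots,x^{n-k-1},\;x^{n-k+j}y,\dots,x^{n-1+j}y).
\]
Write $\Delta_k^j$ and $\Theta_k^j$ for the corresponding section and divisor. We omit $j$ when $k=0$. Note that $\Delta_n^j=\Nm(x^jy)\Delta_0$, so $\Theta_n^j=\Theta_0$. Define rational functions $u_k,v_k$ on $U^{[n]}$ by
\begin{equation}\label{eq:uv}
v_k=\Delta_k^0/\Delta_{k-1}^0,\qquad u_kv_k=\Delta_k^1/\Delta_{k-1}^1\qquad(1\leq k\leq n).
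\end{equation}

\begin{proposition}\label{prop:torus}
The complement in $T^{[n]}$ of the $2n-1$ divisors
\begin{equation}\label{eq:list}
\Theta_0,\qquad\Theta_k^0,\ \Theta_k^1\quad(0<k<n)
\end{equation}
is a torus with coordinates $u_k,v_k$. On this torus, $\omega=\sum_k\dl u_k\wedge\dl v_k$.
\end{proposition}
\begin{proof}
Given $a_1,\dots,a_n,b_0,\dots,b_{n-1}\in\CC^\times$, define polynomials in $x$ by $P_n=1$, $P_{n-1}=x-a_n$, and
\[
P_{k-1}=(x-a_k)P_k-b_kxP_{k+1}\qquad(0<k<n).
\]
The polynomial $P_k$ is monic of degree $n-k$, the product of its roots is $\pi_k=a_{k+1}\cdots a_n$, and consecutive $P_k$ are coprime. Hence $(P_0,\;x^ny-b_0P_1)$ is the ideal of a point $Z\in T^{[n]}$.

The point $Z$ determines $P_0$ and $b_0P_1$. These determine $a_1=-P_0(0)/P_1(0)$, then $b_1P_2$, and so on. We thus have an injective morphism $(\CC^\times)^{2n}\to T^{[n]}$. It is an open immersion by Zariski's main theorem.

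Put $g_k=b_0\cdots b_{k-1}$. Define $B_0=0$, $B_1=1$, and $B_{k+1}=(x-a_k)B_k-b_{k-1}xB_{k-1}$, so that $B_k$ is monic of degree $k-1$. By induction,
\[
g_kP_k-x^{n-k+1}yB_k=0\quad\text{on }Z\qquad(1\leq k\leq n).
\]
This relation involves the $n+1$ monomials $1,\dots,x^{n-k},x^{n-k+1}y,\dots,x^ny$. Deleting $x^{n-k}$, $1$, or $x^ny$ leaves $S_k^1$, $xS_k^0$, or $S_{k-1}^0$, respectively. Starting from $\Delta_0(Z)\neq0$, Cramer's rule shows inductively that $\Delta_k^0(Z)$ and $\Delta_k^1(Z)$ are nonzero, with
\[
\Delta_k^1=\pm g_k\Delta_{k-1}^0,\qquad\Nm(x)\Delta_k^0=\pm g_k\pi_k\Delta_{k-1}^0 .
\]
Since $\Nm(x)=\pi_0$, we get $u_k=\pm a_k$ and $v_k=\pm g_k\pi_k/\pi_0$. So $u_k,v_k$ are coordinates on the torus. They are regular and invertible on the whole complement of \eqref{eq:list}, and hence they define an inverse to the open immersion there.

For the symplectic form, put $\omega_k=\sum_\xi\dl\xi\wedge\dl P_k(\xi)$, where $\xi$ runs over the roots of $P_{k-1}$. Then $\omega=\dl\pi_0\wedge\dl b_0+\omega_1$ and $\omega_n=0$. Sum the identity
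\[
\dl(\xi/\eta)\wedge\dl(\xi-\eta)=\dl\xi\wedge\dl\eta
\]
over the roots $\xi$ of $P_{k-1}$ and $\eta$ of $P_k$. Using $P_{k-1}(\eta)=-b_k\eta P_{k+1}(\eta)$, we obtain
\[
\omega_k=\dl a_k\wedge\dl\pi_k+\dl\pi_k\wedge\dl b_k+\omega_{k+1}.
\]
Therefore $\omega=\sum_k\dl a_k\wedge\dl(g_k\pi_k)$. As $\sum_k\dl a_k\wedge\dl\pi_0=0$, this is the stated formula.
\end{proof}

We call this torus the \emph{standard chart} $\TT(x,y)$. Its lattice is the orthogonal sum $\Lambda=\bar N\otimes\ZZ^n$. If $\epsilon_k$ is the standard basis of $\ZZ^n$, then $u_k$ and $v_k$ have exponents $(1,0)\otimes\epsilon_k$ and $(0,1)\otimes\epsilon_k$.

\begin{definition}\label{def:seed}
For $w\in\bar N$, put $d_k^j=\min_{m\in S_k^j}m\wedge w$ and
\begin{equation}\label{eq:iota}
\iota(w)=\sum_{k=1}^n\Bigl((d_k^0-d_{k-1}^0)(-1,-1)+(d_k^1-d_{k-1}^1)(0,1)\Bigr)\otimes\epsilon_k .
\end{equation}
The seed $\bs^{[n]}$ consists of the vectors $\iota(w_i)$ for $i\in I$ and the $2n-1$ vectors
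\begin{equation}\label{eq:core}
(1,0)\otimes(\epsilon_1-\epsilon_n),\qquad
(-1,-1)\otimes(\epsilon_k-\epsilon_{k+1}),\quad(0,1)\otimes(\epsilon_k-\epsilon_{k+1})\quad(0<k<n).
\end{equation}
\end{definition}

The $n$ components of $\iota(w)$ add up to $w$, so $\iota(w_i)$ is primitive. The vectors \eqref{eq:core} span the sublattice of vectors whose components add up to zero. In particular, $\bs^{[n]}$ is full dimensional if $\bs$ is. Up to a scalar, the only relation among the vectors \eqref{eq:core} is that their sum is zero. We denote this relation by $\kappa$, and define $t$ to be minus the product of the corresponding $2n-1$ variables $X$.

\begin{theorem}\label{thm:chart}
The standard chart is a general cluster chart of $U^{[n]}$ with seed $\bs^{[n]}$. The coefficients of the vectors \eqref{eq:core} are $-1$. The coefficient of $\iota(w_i)$ is $c_i$ times a nonzero rational number depending only on $w_i$ and $n$. In particular, $U^{[n]}$ agrees in codimension one with a fiber over $t=1$.
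\end{theorem}
\begin{proof}
By Proposition \ref{prop:torus}, the exceptional divisors are the $\sE_i$ and the divisors \eqref{eq:list}. If $\Delta_k^j$ has order $d_k^j$ along an exceptional divisor, then by \eqref{eq:uv} the vector of that divisor is the right-hand side of \eqref{eq:iota}. Lemma \ref{lem:prime} now gives the vectors $\iota(w_i)$, and the vectors \eqref{eq:core} in the order of \eqref{eq:list}. They are all primitive, so we have a cluster chart.

The monomial $z^e$ attached to $\Theta_k^0$ is $\Delta_{k-1}^1\Delta_{k+1}^1/(\Delta_k^1)^2$, and the one attached to $\Theta_k^1$ is $(\Delta_k^0)^2/(\Delta_{k-1}^0\Delta_{k+1}^0)$. The subscheme $\{x^n=1,\ x^{1-j}y=1\}$ lies on $\Theta_k^j$, because two columns of $\Delta_k^j$ coincide there. At this subscheme $\Delta_l^{1-j}=\Delta_0\neq0$ for every $l$. Hence $z^e=1$ on $\Theta_k^j$.

The monomial attached to $\Theta_0$ is $u_1/u_n$. At a general point of $\Theta_0$ we have $x_1=x_2=\xi$. Subtracting the second row from the first gives $\Delta_1^1/\Delta_1^0=\xi$. After dividing each row of $\Delta_{n-1}^j$ by $x_a^jy_a$, the same operation gives $\Delta_{n-1}^1/\Delta_{n-1}^0=\Nm(x)/\xi$. Thus $u_1=u_n=\xi$. All $2n-1$ coefficients are therefore $-1$, and $t=1$.

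The valuation of $\sE_i$ depends only on $w_i$ and $c_i$. For $c_i=1$ it is defined over $\QQ$, so the coefficient of $\iota(w_i)$ is then rational. Under translation by $T$, the function $z^{\iota(w_i)}$ has the same weight as $z^{w_i}$. Hence the coefficient is proportional to $c_i$.

Finally, suppose that $\prod X_i^{a_i}=1$ for a primitive vector $a$. Since the $c_i$ are algebraically independent, $a_i=0$ for $i\in I$. Then $a=\pm\kappa$, and the product is $-1$, a contradiction. So the chart is general.
\end{proof}

\subsection{Ellipses and changes of coordinates}\label{sec:ellipse}

The standard chart singles out the direction of $x$. We now show that its mutation class does not.

Let $Q$ be a positive definite quadratic form on $\RR^2$. A \emph{$Q$-circle} is an ellipse $Q=\ell$, where $\ell$ is an affine function. Let $\cS(Q)$ be the collection of sets $S\subset\bar N$ with $n$ elements such that, for some $\ell$, the function $Q-\ell$ is negative on $S$ and positive on $\bar N\setminus S$. This collection is invariant under translations, and its members satisfy the hypothesis of Lemma \ref{lem:prime}. We call $Q$ \emph{generic} if no $Q$-circle contains four lattice points.

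\begin{lemma}\label{lem:thin}
There is a generic form $Q_*$ such that $\cS(Q_*)$ consists of the translates of $S_0$ and of the sets $S_k^0,S_k^1$ with $0<k<n$.
\end{lemma}
\begin{proof}
Take $Q_*(a,b)=(a-\theta b)^2+Mb^2$, where $n/2<\theta<n/2+1$ and $M$ is large. A $Q_*$-disc meets the row $b$ in an interval whose center is $s+\theta b$ and whose squared radius is $\gamma+\beta b-Mb^2$. Here $s,\beta,\gamma$ are arbitrary.

If the disc meets two rows that are not adjacent, then an intermediate row has squared radius at least $M$ and contains more than $n$ lattice points of the disc. So the members of $\cS(Q_*)$ lie in at most two adjacent rows. Conversely, for large $M$ we can prescribe any squared radii between $0$ and $n^2$ on the rows $0$ and $1$ without meeting another row.

A set of consecutive integers with midpoint $\mu$ can be cut out by an interval with center $s$ if and only if $|s-\mu|<1/2$. The midpoints of the two rows of $S_k^j$ differ by $j+n/2$. Thus, for $0<k<n$, we have $S_k^j\in\cS(Q_*)$ if and only if $|j+n/2-\theta|<1$, that is, $j\in\{0,1\}$. Since $(\theta,M)$ can vary in an open set, we can make $Q_*$ generic.
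\end{proof}

Suppose that no $Q_0$-circle contains five lattice points. Call a $Q_0$-circle \emph{critical} if it contains four lattice points $m_1,m_2,m_3,m_4$, in cyclic order, and the set $G$ of lattice points inside it has $n-2$ elements. Put $G_{ab}=G\cup\{m_a,m_b\}$. Write the intersection point of the diagonals as $r_1m_1+r_3m_3=r_2m_2+r_4m_4$, with $r_a>0$ and $r_1+r_3=r_2+r_4=1$. Set
\[
\lambda(Q)=r_1Q(m_1)+r_3Q(m_3)-r_2Q(m_2)-r_4Q(m_4).
\]
This linear function of $Q$ vanishes at $Q_0$. It is nonzero, because the four points impose independent conditions on quadratic polynomials.

\begin{lemma}\label{lem:wall}
There are finitely many critical circles up to translation. For each of them, $G_{12},G_{23},G_{34},G_{14}$ belong to $\cS(Q_0)$. The sets $G_{13}$ and $G_{24}$ do not, and each of them determines the circle. For $Q$ near $Q_0$, the collection $\cS(Q)$ consists of $\cS(Q_0)$, the sets $G_{13}$ with $\lambda(Q)<0$, and the sets $G_{24}$ with $\lambda(Q)>0$.
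\end{lemma}
\begin{proof}
For $Q$ in a compact neighborhood of $Q_0$, the $Q$-discs with at most $n$ interior lattice points have bounded radius. Up to translation, only finitely many sets and critical circles have to be considered. Membership in $\cS(Q)$ is an open condition on $Q$.

Suppose that $S\in\cS(Q)$ for forms $Q$ arbitrarily near $Q_0$. Passing to a limit gives a function $Q_0-\ell$ that is nonpositive on $S$ and nonnegative on $\bar N\setminus S$. Let $J$ be its set of zeros in $\bar N$. If an affine function separates $J\cap S$ from $J\setminus S$, then a small change of $\ell$ shows that $S\in\cS(Q_0)$. The set $J$ has at most four points, in convex position. So separation fails only when the circle is critical and $S$ is $G_{13}$ or $G_{24}$. The same argument shows that the other four sets $G_{ab}$ belong to $\cS(Q_0)$.

The value of $\lambda$ does not change when we replace $Q$ by $Q-\ell$. Hence $G_{13}\in\cS(Q)$ implies $\lambda(Q)<0$. Likewise, if $Q_0-\ell$ is nonpositive on $G_{13}$ and nonnegative elsewhere on $\bar N$, it vanishes at all four points. So $G_{13}$ determines the circle.

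Conversely, suppose that $Q$ is near $Q_0$ and $\lambda(Q)<0$. There is a unique $\ell$ such that $Q-\ell$ equals $\lambda(Q)/2$ at $m_1,m_3$ and $-\lambda(Q)/2$ at $m_2,m_4$. The circle $Q=\ell$ is close to the critical circle, so it cuts out $G_{13}$. The case of $G_{24}$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:ellipse}
For every generic form $Q$, the divisors $\sE_i$ and $\Theta_S$ with $S\in\cS(Q)$ are the exceptional divisors of a general cluster chart of $U^{[n]}$. All these charts are mutation equivalent. In particular, so are the standard charts for all monomial bases of $T$.
\end{proposition}
\begin{proof}
For $Q_*$, the first assertion is Theorem \ref{thm:chart}. Five points of an ellipse lie on a unique conic, so the forms with five lattice points on a circle make up countably many rays. Join $Q_*$ to $Q$ by a polygonal path that has generic vertices and avoids these rays. By Lemma \ref{lem:wall} and compactness, the collection $\cS$ changes finitely many times along the path. At a form $Q_0$ where it changes, one diagonal set is replaced by the other for each critical circle, say $G_{13}$ by $G_{24}$. Different circles give different sets, and the members of $\cS(Q_0)$ are present throughout.

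We make these replacements one translation class at a time. The Pl\"ucker relation is
\begin{equation}\label{eq:plucker}
\Delta_{G_{13}}\Delta_{G_{24}}=\Delta_{G_{12}}\Delta_{G_{34}}+\Delta_{G_{14}}\Delta_{G_{23}}.
\end{equation}
The ratio $R$ of the two terms on the right has exceptional divisor, so it is a monomial of the current chart. By Lemmas \ref{lem:prime} and \ref{lem:wall}, the zeros of $1+R$ in $T^{[n]}$ are $\Theta_{G_{13}}$ and $\Theta_{G_{24}}$. By Lemma \ref{lem:crit}, the replacement is the mutation at $\Theta_{G_{13}}$.

The standard chart for another basis is the chart of a transform of $Q_*$ under $GL_2(\ZZ)$.
\end{proof}

\begin{example}
Let $n=3$ and $\hat y=x^2y$. The five sets of the standard chart are the row $\{x^{-1},1,x\}$ and the four triangles obtained by deleting a corner from the square $\{1,x,\hat y,x\hat y\}$. The circle through $x,\hat y,x^{-1},\hat y^{-1}$ replaces the row by the column $\{\hat y^{-1},1,\hat y\}$ and keeps the triangles. So the quarter turn $(x,\hat y)\mapsto(\hat y,x^{-1})$ is a single mutation followed by a relabeling.
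\end{example}

\subsection{Lifting a mutation}\label{sec:mutation}

Consider the mutation of the chart $T$ of $U$ at a curve $E=E_i$, and let $E'$ be the new exceptional curve. Choose a symplectic basis of monomials $x,y$ with $x=X_i$. The mutated torus has the basis $x,\tilde y$, where $\tilde y=y(1+x)$. Let $\tD_k^j$ and $\tT_k^j$ be defined with $\tilde y$ in place of $y$. Let $\sE$ and $\sE'$ be the divisors of subschemes meeting $E$ and $E'$.

\begin{proposition}\label{prop:baxter}
The chart $\TT(x,\tilde y)$ is obtained from $\TT(x,y)$ by $2n-1$ mutations. In order, they make the replacements
\[
\sE\to\tT_1^0,\quad\Theta_1^0\to\tT_1^1,\quad\Theta_1^1\to\tT_2^0,\quad\dots,\quad
\Theta_{n-1}^0\to\tT_{n-1}^1,\quad\Theta_{n-1}^1\to\sE'.
\]
\end{proposition}
\begin{proof}
The divisors $\sE_l$ with $l\neq i$ stay exceptional, so we compute on their complement. There $\Nm(x)$ is a unit. We have $\ord_Ey=-1$ and $\ord_{E'}\tilde y=1$. Lemma \ref{lem:prime} gives $\dv\Delta_0=\dv\tD_0=\Theta_0$ and
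\begin{equation}\label{eq:divs}
\dv\Delta_k^j=\Theta_k^j-\sE\quad(0<k\leq n),\qquad
\dv\tD_k^j=\tT_k^j\quad(0<k<n),\qquad
\dv\tD_n^j=\Theta_0+\sE'.
\end{equation}

For $1\leq k\leq n$, let $W$ be the space of functions $A(x)+B(x)y$ spanned by
\[
1,\dots,x^{n-k},\qquad x^{n-k+1}y,\dots,x^{n+1}y .
\]
It has dimension $n+2$. Let $f_1,f_2,f_3,f_4\in W^*$ be the coefficients of $1$, $x^{n-k}$, $x^{n-k+1}y$, $x^{n+1}y$, and let $f_5=B(-1)$. We use $f_2$ only when $k<n$.

The isomorphism $\wedge^2W^*\cong\wedge^nW$ turns $f_a\wedge f_b$ into a section $[ab]$, which is a determinant of the subspace $\ker f_a\cap\ker f_b$. At a general subscheme, the $[ab]$ are the Pl\"ucker coordinates of the two-dimensional space of elements of $W$ that vanish on it. Up to nonzero constants and powers of $\Nm(x)$, they are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccccccccc}
{[12]}&[13]&[14]&[15]&[24]&[25]&[34]&[35]&[45]\\ \hline
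\Delta_{k+1}^1&\Delta_k^1&\Delta_k^0&\tD_k^0&\Delta_k^1&\tD_k^1&\Delta_{k-1}^1&\tD_{k-1}^1&\tD_{k-1}^0
\end{array}
\]
The Pl\"ucker relations for the indices $1345$ and $1245$ become
\begin{align}
\Delta_{k-1}^1\tD_k^0&=*\,\Delta_k^1\tD_{k-1}^0+*\,\Delta_k^0\tD_{k-1}^1&&(1\leq k\leq n),\label{eq:B}\\
\Delta_k^0\tD_k^1&=*\,\Delta_{k+1}^1\tD_{k-1}^0+*\,\Delta_k^1\tD_k^0&&(1\leq k<n),\label{eq:C}
\end{align}
where each $*$ is a unit.

Use \eqref{eq:B} for $k=1$, then \eqref{eq:C} for $k=1$, then \eqref{eq:B} for $k=2$, and so on. At each step, let $R$ be the ratio of the two terms on the right. By \eqref{eq:divs}, the divisor $\sE$ cancels from $\dv R$, and the remaining components are exceptional in the current chart. So $R$ is a monomial. Again by \eqref{eq:divs}, the zeros of $1+R$ are the two divisors in the corresponding replacement. This includes the first and last steps, where $\Theta_0$ cancels. Lemma \ref{lem:crit} shows that each replacement is a mutation. The final list of exceptional divisors is that of $\TT(x,\tilde y)$.
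\end{proof}

\subsection{Actions of Cremona isometries}\label{sec:action}

\begin{theorem}\label{thm:lift}
Suppose that $\bs$ is full dimensional, and let $\bi$ and $\bi^{[n]}$ be the free covers of $\bs$ and $\bs^{[n]}$. There is an injective homomorphism
\[
\Gamma_{\bi}\to\Gamma_{\bi^{[n]}},\qquad\bc\mapsto\bc^{[n]}.
\]
On the very general fibers over $t=1$, the element $\bc^{[n]}$ acts on the variables $X_i$ as the map of Hilbert schemes induced by $\bc$. If $\bc$ has sign $\varepsilon$, then $\bc^{[n]}$ sends $t$ to $t^\varepsilon$.
\end{theorem}
\begin{proof}
Apply a representative of $\bc$ to the chart $T$ of $U$. We obtain a chart $T'$ with labeled exceptional curves $E_i'$, and a monomial basis $x',y'$ given by the pull-backs of $x,y$. They satisfy
\[
\ord_{E_i'}x'=\ord_{E_i}x,\qquad\ord_{E_i'}y'=\ord_{E_i}y,\qquad
\dl x'\wedge\dl y'=\varepsilon\,\dl x\wedge\dl y .
\]
Each mutation changes the coefficients by an invertible monomial substitution. So they remain algebraically independent at every step.

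Propositions \ref{prop:ellipse} and \ref{prop:baxter} give a sequence of mutations from $\TT(x,y)$ to $\TT(x',y')$. As a sequence of labels, it does not depend on the coefficients or on the sign of $\omega$. By Theorem \ref{thm:chart}, matching the coordinates \eqref{eq:uv} of the two charts is an isomorphism of their seeds with sign $\varepsilon$. The composition defines $\bc^{[n]}\in\Gamma_{\bi^{[n]}}$. By construction, it has the stated action on the fibers over $t=1$.

By Lemma \ref{lem:period}(3), applied to $U$, the element $\bc$ determines the labeled curves $E_i'$ and is determined by them. Since $\bs$ is full dimensional, these curves determine $x',y'$ up to constants. They therefore determine the labeled exceptional divisors of $\TT(x',y')$. By Lemma \ref{lem:period}(3), applied to $U^{[n]}$, those divisors determine $\bc^{[n]}$ and are determined by it. They include the labeled divisors $\sE_i'$. Hence $\bc\mapsto\bc^{[n]}$ is well defined and injective. The concatenation of the sequences for two elements is a sequence for their product, so the map is a homomorphism.

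It remains to follow $\kappa$. A mutation at $k$ preserves the function $\prod X_i^{a_i}$ attached to a relation $a$. It changes only the $k$th entry of $a$, to $\sum_ia_i[\{e_i,e_k\}]_+-a_k$. In the mutations of Proposition \ref{prop:ellipse}, equation \eqref{eq:plucker} shows that $1+X_k$ has two poles in $T^{[n]}$, counted with multiplicity. By \eqref{eq:div}, the new entry of $\kappa$ is $2-1=1$.

The sequence of Proposition \ref{prop:baxter} carries $\kappa$ to a relation among the vectors \eqref{eq:core} and the vector of $\sE'$. Such a relation is a multiple of $\kappa$, and its entry at the unmutated divisor $\Theta_0$ is still $1$. So the mutations preserve $t$, and the final isomorphism sends it to $t^\varepsilon$.
\end{proof}

Mizuno \cite{Miz} classified the seeds of $q$-Painlev\'e type into ten mutation classes, labeled by their symmetry types $R^\perp$. For each of them, the opposite $\Cr(R^\perp)^{\mathrm{op}}$ of the group of Cremona isometries embeds in $\Gamma_{\bi}$ and acts by Sakai's transformations \cite{Miz}. An element of sign $\varepsilon$ sends the Casimir function of the null root to its $\varepsilon$th power.

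\begin{corollary}\label{cor:qP}
Let $\bs$ be a seed of $q$-Painlev\'e type $R^\perp$.
\begin{enumerate}
\item The group $\Cr(R^\perp)^{\mathrm{op}}$ embeds in $\Gamma_{\bi^{[n]}}$. It thus acts on $\cX_{\bi^{[n]}}$, whose fibers have dimension $2n$.
\item Let $q$ be the Casimir function of any relation in $\bs^{[n]}$ that projects to the null root. An element of sign $\varepsilon$ sends $(q,t)$ to $(q^\varepsilon,t^\varepsilon)$.
\item For each element, and on every fiber, the $m$th iterate has degree $O(m^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (1) follows from Theorem \ref{thm:lift}.

The space of relations in $\bs^{[n]}$, modulo $\kappa$, is the space of relations in $\bs$. This identification is equivariant, as we see by restricting the Casimir functions to $t=1$. So an element acts by $q\mapsto(qz^{\chi\kappa})^\varepsilon$, where $\chi$ is a homomorphism from the group to $\QQ$. Each of the ten groups is generated by elements of finite order \cite[Appendix A]{Miz}. Hence $\chi=0$, which proves (2).

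For (3), consider first a very general fiber over $t=1$. In dimension two, the functions $x^{(m)},y^{(m)}$ produced by the $m$th iterate have degree $O(m^2)$ \cite{Tak}. The exceptional curves of their chart are among their zeros and poles. Thus the coordinates and the exceptional divisors of $\TT(x^{(m)},y^{(m)})$ have degree $O(m^2)$ on $T^n$. The same bound holds on $\TT(x,y)$, since $T^n\dashrightarrow\TT(x,y)$ is a fixed generically finite map.

By Lemma \ref{lem:period}(1) and (2), the Newton polytopes of the polynomials $F_j$ of the $m$th iterate have diameter $O(m^2)$ for all coefficients. Divide each $F_j$ by the monomial at one vertex of its polytope. By (F1), each $X_k^{(m)}$ is a monomial times a product of powers of these quotients. The powers are bounded, because the exchange matrix returns to itself up to sign. The exponent of the monomial does not depend on the coefficients, and it is $O(m^2)$ on the fiber just considered. So $X_k^{(m)}$ has degree $O(m^2)$ on every fiber.
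\end{proof}

We call the dynamics of an element of infinite order an \emph{$n$-particle $q$-Painlev\'e system}. At $t=1$ it consists of $n$ unordered copies of Sakai's equation. The next section identifies $t$ as the coupling between the copies.

\subsection{The Ruijsenaars--Schneider phase space}\label{sec:RS}

Let $t\in\CC^\times$ be a number that is not a root of unity, and put
\[
\cM_t=\{(\sA,\sB)\in GL_n^2\mid\rank(\sB^{-1}\sA\sB-t\sA)=1\}/PGL_n .
\]
This is the space of local systems on $(\RR^2\setminus\ZZ^2)/\ZZ^2$ whose monodromy around the puncture is $t$ times a pseudo-reflection. We use the following facts from \cite{FR,Ob,CF}.
\begin{itemize}
\item $\cM_t$ is a smooth irreducible affine variety of dimension $2n$. It has a symplectic form that is invariant under $SL_2(\ZZ)$.
\item The form is $\sum_a\dl x_a\wedge\dl y_a$ in the Ruijsenaars coordinates
\begin{equation}\label{eq:lax}
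\sA=\operatorname{diag}(x_a),\qquad
(\sB^{-1})_{ab}=\frac{1}{y_b}\,\frac{(1-t)x_b}{x_b-tx_a}\prod_{c\neq b}\frac{x_b-tx_c}{x_b-x_c}.
\end{equation}
\item The map from $\cM_t$ to the spectrum of $\sA$ is flat. Indeed, $\CC[\cM_t]$ is a spherical double affine Hecke algebra \cite{Ob}, and by the PBW theorem it is projective over the symmetric Laurent polynomials in the $x_a$.
\end{itemize}

\begin{theorem}\label{thm:RS}
The variety $\cM_t$ has a general cluster chart with seed $\emptyset^{[n]}$, on which the product of the variables $X$ is $-t$. Every element of $SL_2(\ZZ)$ carries this chart to a mutation equivalent one.
\end{theorem}
\begin{proof}
Let $v$ span the image of $\sB^{-1}\sA\sB-t\sA$.

\emph{Determinants.} Suppose that $S$ has $n$ elements and that $O\cap\bar N\subset S\subset\overline O$ for an open elliptic disc $O$. Pull the local system back to $\RR^2\setminus\ZZ^2$. Each puncture $m$ carries a copy of $v$. Transport it along the straight segment to a general point $o\in O$, and call the result $v_m$. Put $\Delta_S=\bigwedge_{m\in S}v_m$.

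When $o$ crosses a line through lattice points, $v_m$ changes by a power of $t$ and by multiples of the vectors $v_{m'}$ with $m'$ between $o$ and $m$. These points $m'$ lie in $S$, so the change is triangular. The determinant has trivial monodromy around the punctures, and any two discs for $S$ intersect. Hence $\Delta_S$ is well defined up to a constant. Its zero divisor $\Theta_S$ depends only on the translation class of $S$, and $SL_2(\ZZ)$ permutes these divisors through its action on the sets $S$.

Taking $o$ inside a critical circle shows that \eqref{eq:plucker} holds. Taking $o$ between the rows $0$ and $1$ gives
\[
\Delta_k^j=\det(v,\dots,\sA^{n-k-1}v,\;\sA^{n-k+j}\sB v,\dots,\sA^{n-1+j}\sB v).
\]

\emph{The complement of $\Theta_0$.} Here $v$ is cyclic for $\sA$. Let $P$ be the characteristic polynomial of $\sA$, and write $\sB v=R(\sA)v$. There is a unique covector $w$ such that $\sA'=t\sA+v\otimes w$ has characteristic polynomial $P$. It is nonzero because $t^n\neq1$, and $v$ is cyclic for $\sA'$. So the invertible solutions of $\sA\sB=\sB\sA'$ correspond to the units $R$ modulo $P$.

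The ideal $(P(x),\,y-R(x))$ therefore identifies $\cM_t\setminus\Theta_0$ with $T^{[n]}\setminus\Theta_0$. The functions $\Delta_k^j/\Delta_0$ correspond under this identification.

Now let $\sA$ be diagonal with distinct eigenvalues, and put $\hat v=\sB v$. We have
\begin{equation}\label{eq:cauchy}
(\sB^{-1})_{ab}(x_b-tx_a)=v_aw_b'
\end{equation}
for some covector $w'$. The equation $\sB^{-1}\hat v=v$ says that $1+\sum_bw_b'\hat v_b/(z-x_b)$ vanishes at every $z=tx_a$. Hence
\begin{equation}\label{eq:res}
w_b'\hat v_b=\prod_c(x_b-tx_c)\Big/\prod_{c\neq b}(x_b-x_c).
\end{equation}
With $y_b=R(x_b)=\hat v_b/v_b$ and all $v_a=1$, this gives \eqref{eq:lax}. So the identification is symplectic, and the standard chart is a torus in $\cM_t$.

\emph{The divisor $\Theta_0$.} Suppose that $v$ is not cyclic. The conjugate matrices $\sA$ and $\sA'$ both preserve $\CC[\sA]v$, and $\sA'=t\sA$ on the quotient. So $\sA$ has two eigenvalues with ratio $t$. By flatness, at a general point of any component of $\Theta_0$ the eigenvalues are distinct and $x_2=tx_1$ is the only such coincidence.

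Since $\sB^{-1}$ has no zero row, \eqref{eq:cauchy} shows that $v_1=0$, that $v_a\neq0$ for $a\neq1$, and that $(\sB^{-1})_{12}\neq0$. Near such a point, \eqref{eq:cauchy} is solved by $x_2=tx_1+v_1w_2'/(\sB^{-1})_{12}$. The remaining $x_a$, the vectors $v,w'$, and $(\sB^{-1})_{12}$ are free parameters. Thus $\Theta_0=\{v_1=0\}$ is reduced and irreducible.

At its general point, \eqref{eq:res} gives $\hat v_2=0$ and $\hat v_1\neq0$, and the ratios $\hat v_b/v_b$ with $b\geq3$ are arbitrary. Hence $\Delta_k^j\neq0$ there for $0<k<n$, while $\Delta_n^j$ is a unit times $\Delta_0$. The first row of $\Delta_1^j$ and the second row of $\Delta_{n-1}^j$ each have one nonzero entry. Expanding along them gives $u_1=x_1$ and $u_n=x_2=tx_1$.

The standard chart is therefore a cluster chart with the vectors \eqref{eq:core}. The coefficient at $\Theta_0$ is $-t$, and the other coefficients are $-1$ as in Theorem \ref{thm:chart}. Their product is $-t\neq1$, so the chart is general.

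\emph{Mutations.} Apply the mutations of Proposition \ref{prop:ellipse} simultaneously to $T^{[n]}$ and to $\cM_t$. The seeds agree at every step. Suppose inductively that the exceptional divisors on both varieties are the $\Theta_S$ for the same sets $S$.

On $\cM_t$, the ratio $R$ of the two terms on the right of \eqref{eq:plucker} is a monomial, and $1+R$ vanishes on $E_k=\Theta_{G_{13}}$. So $R=-(-X_k)^m$ for some $m$. The divisor of $R$ has the same expression as on $T^{[n]}$, where it is $\pm\dv X_k\neq0$. Hence $m=\pm1$, with the same sign as on $T^{[n]}$. Comparing \eqref{eq:div} with \eqref{eq:plucker} on the two varieties gives $E_k'=\Theta_{G_{24}}$ on $\cM_t$.

Thus every generic $Q$ defines a chart of $\cM_t$, and these charts are mutation equivalent. The group $SL_2(\ZZ)$ permutes them.
\end{proof}

\begin{remark}
The sequence of Proposition \ref{prop:baxter} does not mutate at $\Theta_0$. As a birational map of the standard chart, it therefore does not depend on $t$. It acts on $\cM_t$ by $R\mapsto(1+cx)R$, that is, by
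\[
(\sA,\sB)\mapsto(\sA,(1+c\sA)\sB).
\]
So the $n$-particle systems are matrix $q$-Painlev\'e systems. They are composed of these maps, mapping classes, and rescalings of $\sA$ and $\sB$.
\end{remark}

\appendix
\section{Cluster data for multi-particle \texorpdfstring{$q$}{q}-Painlev\'e equations}\label{sec:data}

Evaluating the minima in \eqref{eq:iota} gives, for $w=(a,b)$,
\[
\iota(w)=
\begin{cases}
w\otimes\epsilon_n&\text{if $a\leq0\leq b$},\\
w\otimes\epsilon_1&\text{if $b\leq0\leq a$, or if $w=(-1,-1)$}.
\end{cases}
\]
These cases cover all the vectors in the ten seeds of \cite[Figure 1]{Miz}. So $\bs^{[n]}$ consists of the vectors \eqref{eq:core} and the vectors in the following table, where exponents denote multiplicities.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
R^\perp&\text{tensored with }\epsilon_n&\text{tensored with }\epsilon_1&\text{vertices}\\ \hline
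E_8^{(1)}&(0,1)^6,\ (-1,0)&(0,-1)^3,\ (1,0)&2n+10\\
E_7^{(1)}&(0,1)^4,\ (-1,0)&(0,-1)^2,\ (1,0)^3&2n+9\\
E_6^{(1)}&(0,1)^3,\ (-1,0)&(0,-1)^3,\ (1,0)^2&2n+8\\
E_5^{(1)}&(0,1)^2,\ (-1,0)^2&(0,-1)^2,\ (1,0)^2&2n+7\\
E_4^{(1)}&(0,1),\ (-1,1),\ (-1,0)&(0,-1)^2,\ (1,0)^2&2n+6\\
E_3^{(1)}&(0,1),\ (-1,1),\ (-1,0)&(0,-1),\ (1,-1),\ (1,0)&2n+5\\
E_2^{(1)}&(-1,2),\ (-1,0)&(0,-1),\ (1,-1),\ (1,0)&2n+4\\
E_1^{(1)}&(-1,2)&(-1,-1),\ (1,-1),\ (1,0)&2n+3\\
E_1^{(1)'}&(-1,2),\ (-1,0)&(1,-2),\ (1,0)&2n+3\\
E_0^{(1)}&(-1,2)&(-1,-1),\ (2,-1)&2n+2
\end{array}
\]
The exchange matrix is read off from $\{w\otimes\epsilon_k,w'\otimes\epsilon_l\}=\delta_{kl}\,w\wedge w'$.

A reflection that exchanges two equal vectors of $\bs$ lifts to the transposition of the corresponding vertices. A reflection attached to the vectors $(1,0)$ and $(-1,0)$ lifts as follows. Apply the $2n-1$ mutations of Proposition \ref{prop:baxter}, starting at the vertex $(1,0)\otimes\epsilon_1$. Exchange the vertex of $\sE'$ with the vertex coming from $(-1,0)$, and then undo the mutations. For another pair of opposite vectors, first change the basis of $T$ by Proposition \ref{prop:ellipse}.

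\end{document}
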